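\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The barrier for thermal breaking\\ of a cosmic string by black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the static, axisymmetric instantons in which a thin cosmic string in a heat bath is cut by two black holes of magnetic charges $\pm Q$, for every tension $0<\mu<1/4$. Depending on the temperature there are up to four, and we give the least action in closed form. An off-shell inequality shows that, within this class of geometries, it is the height of the barrier for breaking the string with subcritical black holes. The neutral instanton used previously is instead a maximum in three directions. For light strings the exponent of the rate can be smaller than both the neutral and the $C$-metric exponents by a factor $\sqrt{32\mu}$. Finally, a continuous family of instantons leads from the uncorrelated static pair to a limit that reproduces exactly the action and entropy of the correlated $C$-metric pair. The ratio of the two entropy enhancements, known to be $2$ at leading order, is $2\sqrt{1-4\mu}$ at low temperature.
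\end{abstract}

\section{Introduction}

Rates for creating black holes contain the exponential of the horizon entropy, which supports the view that this entropy counts states. A cosmic string provides a simple setting for the effect. At zero temperature it can snap into two oppositely charged black holes through the Euclidean $C$-metric \cite{hr,ehkt}. That geometry has one black hole horizon, and the rate carries one factor $\exp S_{\rm bh}$.

Emparan \cite{emp} observed that in a heat bath the string can also be cut by two black holes at rest. There are then two Euclidean horizons and the factor is $\exp(2S_{\rm bh})$. He concluded that the static black holes are uncorrelated, whereas the accelerating ones are correlated. His instanton has neutral black holes of equal mass, and the comparison was made to leading order in the tension.

Charged static geometries have been found since. The extremal `dihole' was proposed as the sphaleron for string breaking in Ref.\,\cite{dih}. It was extended to non-extremal black holes in Ref.\,\cite{et} and to unequal masses in Refs.\,\cite{ab,mrs}. The free energy and first law of black holes held by conical defects are also well understood \cite{cp,kz,gls}. As far as we know, these works do not determine which solutions exist at a given temperature, charge and tension, which has the least action, or whether any of them measures the barrier.

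We answer these questions for static, axisymmetric configurations with two horizons, without expanding in the tension. First we bound the action of any such configuration by an explicit function of three lengths. The method is convexity of the harmonic map energy \cite{sz}, and the bound is an Einstein--Maxwell counterpart of the mass comparison theorem of Alaee, Khuri and Kunduri \cite{akk}. For vacuum instantons, convexity in the rod lengths leads to uniqueness \cite{adn}. With charge we find several branches, which we classify completely. One of them gives the barrier, and another links the uncorrelated process to the correlated one. We end with the consequences for grand unified strings.

The string is treated throughout as a conical deficit $8\pi\mu$ \cite{agk}, in a theory with an unbroken Maxwell field. We use Planck units and write
\begin{equation}
K=1-4\mu\in(0,1)\,,\qquad q=Q/K\,.
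\end{equation}

\section{Breaking the string}

We will need the $C$-metric result for comparison. In terms of the physical charge, the action and black hole entropy of the non-extremal instanton of Ref.\,\cite{hr} are exactly\footnote{In the notation of Ref.\,\cite{hr}, put $c=\xi_4-\xi_3=\xi_2-\xi_1$, $c'=\xi_3-\xi_2$ and $\Gamma=A^2|G'(\xi_4)|(c+c')$. Their Eqs.\,(23) and (17) give $I_C=2\pi/\Gamma$ and $S_C=\pi c/(c'\Gamma)$. Factorizing the quartic $G$ gives $K=c'/(2c+c')$, and the flux through the horizon gives $Q^2=2\mu/\Gamma$.}
\begin{equation}\label{cmet}
I_C=\frac{\pi Q^2}{\mu}\,,\qquad S_C=\frac{\pi Q^2}{K}\,.
\end{equation}

Now consider a static, axisymmetric configuration that need not solve any field equation. In isothermal coordinates on the half plane $\rho>0$,
\begin{equation}\label{metric}
ds^2=\Omega^2\left\{e^{2\psi}d\tau^2+e^{-2\psi}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]\right\},\quad F=dA\wedge d\phi\,,
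\end{equation}
where $\tau$ has period $\beta$ and $\phi$ has period $2\pi K$. The line $\rho=0$ consists of five rods: a string, a horizon of length $2\sigma_1$, a gap of length $L$, a horizon of length $2\sigma_2$, and another string. On them
\begin{equation}\label{bc}
\begin{aligned}
&\gamma=0\,,\quad A=0&&\text{(strings)},\\
&e^\gamma=K\,,\quad A=2q&&\text{(gap)},\\
&2\pi\rho\, e^{\gamma-2\psi}=\beta&&\text{(horizons)}.
\end{aligned}
\end{equation}
The horizons then carry charges $\pm Q$. We require the fields to be smooth except for the cones along the strings. At large $r=\sqrt{\rho^2+z^2}$ we require $\Omega-1,\psi,\gamma=O(r^{-1})$ and $A/\rho^2=O(r^{-3})$, with one more power of $1/r$ for each derivative. We set
\begin{equation}
s=\sigma_1+\sigma_2\,,\qquad \delta=\sigma_1-\sigma_2\,,\qquad \ell=L+s\,.
\end{equation}

Relative to the unbroken string at the same temperature, the action is
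\begin{equation}\label{action}
I=-\frac{1}{16\pi}\int(R-F^2)+\frac{1}{16\pi}\oint_\infty n^\alpha(\partial^\nu k_{\alpha\nu}-\partial_\alpha k^\nu{}_\nu)\,.
\end{equation}
The last term is the subtracted Gibbons--Hawking term, with $k_{\alpha\nu}$ the deviation from the locally flat background. The Nambu--Goto action cancels the curvature concentrated on the strings, so only the smooth region is integrated over.

As always, the conformal factor makes $I$ unbounded below and has to be fixed. Our lower bounds hold for either of two prescriptions. The first uses the fact that $I$ is linear in $\gamma$, which acts as a Lagrange multiplier. It forces $\rho\Omega^2$ to be a positive harmonic function on the half plane vanishing on the edge, so that $\Omega=1$. The second is $R=0$ \cite{ghp}. In that case
\begin{equation}
I[g]=I[\Omega^{-2}g]+\frac{3}{8\pi}\int|\nabla\Omega^{-1}|_g^2\;\geq\;I[\Omega^{-2}g]\,,
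\end{equation}
so it is enough to treat $\Omega=1$.

We compare the configuration with the exact solution $(\psi_0,\gamma_0,A_0)$ that has the same rods and charges, normalized to $\gamma_0=0$ on the strings. This is the magnetic double Reissner--Nordstr\"om solution \cite{ab,mrs}, which is regular outside the horizons apart from conical singularities. At infinity $\psi_0\simeq-M/r$ and $\gamma_0=O(r^{-2})$, where $M=m_1+m_2$. In place of $\beta$ and $K$ in (\ref{bc}) it has constants $\beta_1,\beta_2$ and $h$. For opposite charges, Eqs.\,(2.5), (3.3), (4.6) and (5.2) of Ref.\,\cite{kz} give
\begin{equation}\label{known}
\begin{gathered}
m_i^2-\sigma_i^2=q^2\,\frac{\ell-M}{\ell+M}\,,\qquad
h=\frac{(\ell^2-M^2)^2}{(\ell^2-s^2)(\ell^2-\delta^2)}\,,\\
\beta_1=\frac{2\pi(\ell+M)^2(m_1+\sigma_1)^2}{\sigma_1[(\ell+\sigma_1)^2-\sigma_2^2]}\,,
\end{gathered}
\end{equation}
and $\beta_2$ follows by exchanging labels. At fixed rods, $q$ increases monotonically from $0$ to $\infty$ as $M$ goes from $s$ to $\ell$. Hence each choice of rods and charge determines one such solution.

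Let $X=\rho e^{-\psi}$, and let $\nabla$ be the flat gradient in the half plane. For $\Omega=1$ the bulk term in (\ref{action}) is $(\beta K/4)\int{\cal L}\,d\rho\,dz$, with
\begin{equation}\label{lag}
{\cal L}=\nabla\cdot(\rho\nabla\gamma-\gamma\nabla\rho-\rho\nabla\psi)+\rho|\nabla\psi|^2+\rho\,\frac{|\nabla A|^2}{X^2}\,.
\end{equation}
The surface term in (\ref{action}) cancels the flux of this divergence at infinity.

The exact solution has $R=0$ and satisfies $\nabla\cdot(\rho\nabla\psi_0)=\rho|\nabla A_0|^2/X_0^2={\cal L}_0$. Also, $\rho\,\partial_\rho\psi_0$ equals $1$ on the horizons and $0$ on the other rods. Thus $\int{\cal L}_0=2M-2s$, and the surface term adds $2M$. Writing $u=\psi-\psi_0$ and $w=\gamma-\gamma_0$, we have
\begin{align}
{\cal L}-{\cal L}_0&=\nabla\cdot(\rho\nabla w-w\nabla\rho-\rho\nabla u+2u\rho\nabla\psi_0)+W\,,\label{diff}\\
W&=\rho|\nabla u|^2+\rho\,\frac{|\nabla A|^2}{X^2}-(1+2u)\,\rho\,\frac{|\nabla A_0|^2}{X_0^2}\,.
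\end{align}
Near a rod end $z_j$, the quantities $u,w,X_0^2,A,A_0$ are smooth functions of $\sqrt{\rho^2+(z-z_j)^2}\pm(z-z_j)$. Their gradients are bounded, so the rod ends contribute no flux. The flux through $\rho=0$ in (\ref{diff}) is the integral of $w=\ln(K/h)$ over the gap, plus that of $w-2u=\ln(\beta/\beta_i)$ over the horizons. Therefore $I={\cal I}+(\beta K/4)\int W$, where
\begin{equation}\label{red}
{\cal I}(\sigma_1,\sigma_2,L)=\beta K\left[M-\frac s2+\frac12\sum_i\sigma_i\ln\frac{\beta}{\beta_i}+\frac L4\ln\frac Kh\right].
\end{equation}

It remains to show that $\int W\geq0$. Regard $(X,A)$ as a point of the hyperbolic plane with metric $(dX^2+dA^2)/X^2$. The field equations say that $(X_0,A_0)$ is a harmonic map with weight $\rho$. At each point of the half plane, join $(X_0,A_0)$ to $(X,A)$ by a geodesic with parameter $t\in[0,1]$, length $\chi$ and initial velocity $(V^X,V^A)$.

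Since the target has negative curvature, the energy density ${\cal E}(t)=(|\nabla X_t|^2+|\nabla A_t|^2)/X_t^2$ obeys ${\cal E}''\geq2|\nabla\chi|^2$ \cite{sz}. The field equations give
\begin{align*}
\rho\,{\cal E}'(0)&=2\nabla\cdot\left[\rho\,(V^X\nabla X_0+V^A\nabla A_0)/X_0^2\right],\\
\rho\,[{\cal E}(1)-{\cal E}(0)]&=W-2\nabla\cdot(u\rho\nabla\ln X_0)\,.
\end{align*}
Combining these,
\begin{equation}\label{conv}
W\geq\rho|\nabla\chi|^2+2\nabla\cdot j\,,\qquad
j=\rho\left[\Big(u+\frac{V^X}{X_0}\Big)\frac{\nabla X_0}{X_0}+\frac{V^A}{X_0}\frac{\nabla A_0}{X_0}\right].
\end{equation}
The two coefficients in $j$ are smooth functions of $u$ and $\epsilon=(A-A_0)/X_0$, and both vanish at $\epsilon=0$. The first is even in $\epsilon$, so they are $O(\epsilon^2)$ and $O(\epsilon)$ respectively. Because $A=A_0$ on the rotation axis, smoothness gives $\epsilon=O(X_0)$, and so $j=O(\rho)$ on bounded sets. At infinity $j=O(r^{-4})$. Thus $j$ carries no flux, and \emph{every configuration satisfies}
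\begin{equation}\label{bound}
I\geq{\cal I}(\sigma_1,\sigma_2,L)\,.
\end{equation}

For $\Omega=1$ this bound is sharp. Take $A=A_0$. Since $w$ does not enter $W$, it can be chosen to satisfy (\ref{bc}) provided that $u$ takes prescribed values at the four rod ends. Supporting $u$ in small half discs around those points makes $\int W$ of the order of their radius.

If the configuration is itself a solution, we can exchange its role with that of $(\psi_0,A_0)$. The two densities $W$ add up to $2\nabla\cdot(u\rho\nabla u)$, which integrates to zero. Then (\ref{conv}) forces $\chi=0$, and the Einstein equations for $\nabla\gamma$ give $w=0$. So the instantons are exactly the solutions (\ref{known}) with $h=K$ and $\beta_1=\beta_2=\beta$. Their horizon entropies and action are
\begin{equation}\label{onshell}
S_i=\tfrac12\beta K\sigma_i\,,\qquad I=\beta KM-S_1-S_2\,.
\end{equation}

\section{Static instantons and the height of the barrier}

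The problem becomes tractable in the variables
\begin{equation}
x=M/\ell\,,\qquad a=s/M\,,\qquad b=\delta/M\,,\qquad y=ax\,.
\end{equation}
For $q>0$, the triple $(x,a,b)$ gives global coordinates on the space of rod lengths, with $0<x<1$ and $|b|<a<1$. We have $m_{1,2}=M(1\pm ab)/2$ and $L=M(1-y)/x$, and (\ref{known}) becomes
\begin{equation}\label{param}
\begin{gathered}
M^2=\frac{4q^2(1-x)}{(1+x)(1-a^2)(1-b^2)}\,,\qquad
h=\frac{(1-x^2)^2}{(1-x^2a^2)(1-x^2b^2)}\,,\\
\beta_{1,2}=\pi M\,\frac{(1+x)^2(1+a)^2(1\pm b)^2}{(1+y)(a\pm b)(1\pm xb)}\,.
\end{gathered}
\end{equation}
Differentiating at fixed $q$ one verifies the first law of Ref.\,\cite{kz} in the form $dM=\frac12ds+\frac12\sum\sigma_i\,d\ln\beta_i+\frac14L\,d\ln h$. It follows that
\begin{equation}\label{dI}
d{\cal I}=\frac{\beta K}{4}\left[\ln\frac{\beta^2}{\beta_1\beta_2}\,ds+\ln\frac{\beta_2}{\beta_1}\,d\delta+\ln\frac Kh\,dL\right].
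\end{equation}
The instantons are therefore the critical points of ${\cal I}$. We find them by extremizing in $L$, $\delta$ and $s$, in that order.

\paragraph{The separation.}
At fixed $a$ and $b$, $h$ decreases from $1$ to $0$ as $x$ increases. So $h=K$ defines a surface $x(a,b)$, which we call the ridge. On it $x^2\leq4\mu$, because $h\leq1-x^2$. With $U=a\,da/(1-a^2)$ and $V=b\,db/(1-b^2)$, differentiation along the ridge gives
\begin{equation}\label{ridge}
\frac{dx}{x(1-x^2)}=\theta U+(1-\theta)V\,,\qquad
d\ln M=(1-x\theta)U+(1-x+x\theta)V\,,
\end{equation}
where
\[
\frac{\theta}{1-\theta}=\frac{(1-a^2)(1-x^2b^2)}{(1-b^2)(1-x^2a^2)}\,,\qquad 0<\theta<\frac12\,.
\]
At fixed $b/a=\delta/s$, the length $s=Ma$ thus increases from $0$ to $\infty$ with nonzero derivative. Hence the ridge is a smooth graph over $(s,\delta)$, for every $K$. This implies $\partial h/\partial L\neq0$. Since $M\leq s+2q$, we have $h\to1$ as $L\to\infty$, so $h$ increases with $L$ from $0$ to $1$. By (\ref{dI}), the ridge is where ${\cal I}$ attains its maximum in $L$, and the maximum is nondegenerate.

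\paragraph{The asymmetry.}
From (\ref{param}), $\beta_1-\beta_2$ has the sign of $bP$, where
\begin{equation}\label{P}
P=(1-b^2)D-2(1-a)(1-x)\,,\qquad D=1+y-2x\,.
\end{equation}
Dividing $P$ by $(1-a)(1-b^2)(1-x)$ gives
\begin{equation}
\Pi=\frac{1}{1-a}-\frac{2}{1-b^2}-\frac{x}{1-x}\,.
\end{equation}
Increase $\delta>0$ along the ridge at fixed $s$. Then $b/a$ increases and $d\ln M=-da/a$, so (\ref{ridge}) and $\theta<1/2$ give $0<-U<V$. Hence $a$ decreases while $b$ and $x$ increase, and every term of $\Pi$ decreases. As $\delta\to s$ we have $b\to a$, where $\Pi$ is negative.

By (\ref{dI}) there are two possibilities for each $s$. If $\Pi\leq0$ at $\delta=0$, that point is the minimum in $\delta$ and the only critical point. Otherwise $\delta=0$ is a nondegenerate maximum, flanked by exactly two nondegenerate minima at $\Pi=0$, which are mirror images of each other.

\paragraph{Equal black holes.}
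Set $b=0$ and $\Delta=2-a^2-y^2$, and let $\beta_e$ denote the common value of $\beta_1$ and $\beta_2$. With primes for $d/da$, (\ref{param}) and (\ref{ridge}) give
\begin{equation}\label{sym}
x'=\frac{y(1-x^2)}{\Delta}\,,\quad y'=\frac{2x(1-y^2)}{\Delta}\,,\quad
(\ln\beta_e)'=\frac{2a-1}{a(1-a^2)}-\frac{x(2-a)}{\Delta}\,.
\end{equation}
The last expression is negative for $a\leq1/2$. For $a>1/2$ it has the sign of $\Lambda-1$, where
\begin{equation}
\Lambda=\frac{2a-1}{y}\cdot\frac{1}{2-a}\cdot\left(1+\frac{1-y^2}{1-a^2}\right).
\end{equation}
All three factors increase with $a$. For the first, $y'/y<2/a<2/(2a-1)$. For the third, $2yy'/(1-y^2)=4xy/\Delta<2a/(1-a^2)$, because $\Delta>2(1-a^2)$. Since $\beta_e$ diverges at $a=0$ and $a=1$, it has a single minimum $\beta_*$, at some $a_*$.

On this line $P=2a-1-y$, which changes sign once, at the point $a_b$ where the first factor of $\Lambda$ equals $1$. The other two factors exceed $1/2$ and $2$, so $\Lambda(a_b)>1$ and $a_*<a_b$. We write $\beta_b=\beta_e(a_b)>\beta_*$. The minima with $\delta\neq0$ form two curves which leave the symmetric line at $a_b$ and extend to $s=\infty$.

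\paragraph{Unequal black holes.}
On these curves $P=0$, so $D>0$ and
\begin{equation}\label{asymb}
a^2-b^2=\frac{(1-a)^2(1+y)}{D}\,,\qquad 1-x^2b^2=\frac{(1-x)^2(1+y)}{D}\,.
\end{equation}
Substituting in (\ref{param}), with $\beta_e^2=\beta_1\beta_2$, we find
\begin{equation}\label{asym}
\begin{gathered}
K=\frac{(1+x)^2D}{(1+y)^2(1-y)}\,,\qquad
M^2=\frac{2q^2D}{(1+x)(1+a)(1-a)^2}\,,\\
\beta_e=2\pi M\,\frac{(1+x)^2(1+a)^2}{(1+y)^2}\,.
\end{gathered}
\end{equation}
Let $N=3+a-y(1-a)>3$. Differentiating the first equation shows that $a$ is a regular parameter along the curves, with
\[
x'=\frac{x(1+x)[1+a-y(3-a)]}{(1-a)N}\,,\qquad y'=\frac{x(3-a)(1-y^2)}{(1-a)N}\,.
\]
The other two equations then give
\begin{align}
(\ln M^2)'&=\frac{1}{1-a}\left[\frac{1+3a}{1+a}-\frac{4y}{N}\right],\\
(\ln\beta_e^2)'&=\frac{3}{1+a}+\frac{1}{1-a}\left[2-\frac{4(1-D)}{N}\right].
\end{align}
Both are positive, since $N>3$, $y<a$ and $D>0$. So $\beta_e$ increases with $s$, from $\beta_b$ to $\infty$.

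\paragraph{The list of instantons.}
We can now solve $\beta_e=\beta$. \emph{For $Q>0$ there is no instanton if $\beta<\beta_*$, and a single one if $\beta=\beta_*$. For $\beta>\beta_*$ the complete list is as follows.}
\begin{center}
\begin{tabular}{llc}
instanton & exists for & negative directions of ${\cal I}$\\ \hline
cold ($b=0$, $a<a_*$) & $\beta>\beta_*$ & 1\\
hot ($b=0$, $a>a_*$) & $\beta>\beta_*$ & 2 if $\beta<\beta_b$, 3 if $\beta>\beta_b$\\
unequal (two mirror images) & $\beta>\beta_b$ & 2
\end{tabular}
\end{center}
The last column counts the maxima met in the three successive extremizations. For the last of these, (\ref{dI}) gives along each curve
\begin{equation}\label{along}
\frac{d{\cal I}}{ds}=\frac{\beta K}{2}\ln\frac{\beta}{\beta_e(s)}\,.
\end{equation}
As $\mu\to0$ we have $a_*\to1/2$ and $\beta_*\to6\sqrt3\,\pi Q$.

To compare the actions, follow the minimum in $\delta$, which lies first on the symmetric line and then on an unequal curve. Along it $\beta_e(s)$ falls from $\infty$ to $\beta_*$ and rises again to $\infty$, taking the value $\beta$ at two points $s_-<s_+$. By (\ref{along}), ${\cal I}$ decreases until $s_-$, which is the cold instanton, and then increases until $s_+$. Thus the cold instanton is the strict minimum of ${\cal I}$ on the whole region $s\leq s_+$ of the ridge.

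The point $s_+$ is the hot instanton if $\beta\leq\beta_b$, and an unequal one otherwise. In the second case its action is below ${\cal I}$ at $(s_+,\delta=0)$, which by (\ref{along}) is at most $I_{\rm hot}$. Hence $I_{\rm cold}<I_{\rm unequal}<I_{\rm hot}$ whenever these exist. From (\ref{onshell}) and (\ref{param}), the least action is
\begin{equation}\label{cold}
I_{\rm cold}=\frac{2\pi Q^2}{\sqrt K}\,\frac{(1+a)(2-a)}{a(1-a)}\sqrt{\frac{1-ax}{1+ax}}\,,
\end{equation}
where $(a,x)$ is the solution with the smaller $a$ of
\begin{equation}\label{coldpar}
K=\frac{(1-x^2)^2}{1-a^2x^2}\,,\qquad
\beta=\frac{2\pi Q}{K}\,\frac{[(1+x)(1+a)]^{3/2}}{a(1+ax)}\sqrt{\frac{1-x}{1-a}}\,.
\end{equation}

\paragraph{The barrier.}
Consider a continuous family of configurations that breaks the string. It starts with an arbitrarily small defect, $\ell\to0$, and ends with the black holes far apart, $L\to\infty$. Equation (\ref{param}) gives $h\leq(1-x^2)/(1-a^2)\leq\ell^2/q^2$, so $h<K$ at the start. The same holds if the family starts from two touching horizons of finite size. If $s$ stays bounded, $h\to1$ at the end, and the family must cross the ridge. Together with (\ref{bound}) this gives our main result.

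\emph{Let $0<\mu<1/4$, $Q>0$ and $\beta>\beta_*$. With either prescription for the conformal factor, every family of configurations (\ref{metric}) that breaks the string while keeping $s\leq s_+$ contains a member with $I\geq I_{\rm cold}$.}

For $\Omega=1$ the value cannot be improved. Indeed (\ref{bound}) is then sharp, and opening the gap with $\sigma_1,\sigma_2$ fixed at their cold values gives $\max{\cal I}=I_{\rm cold}$. Some limit on $s$ is unavoidable, since (\ref{along}) shows that ${\cal I}\to-\infty$ for large black holes. This is the instability of hot flat space \cite{gpy}. We will see that at low temperature $s_+\simeq\beta/8\pi$, which is just the critical size for that instability.

\paragraph{Neutral black holes.}
For $Q=0$ we have $a=1$ and $M=s$, and the expressions for $h$ and $\beta_i$ in (\ref{param}) remain valid. Now $P=(1-b^2)(1-x)>0$, so the only instanton has $b=0$, $x=2\sqrt\mu$ and $\beta=4\pi M(1+x)$. Its action is exactly
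\begin{equation}\label{neutral}
I_{\rm neutral}=\frac{\beta^2}{8\pi}\,(1-2\sqrt\mu)\,.
\end{equation}
This agrees through order $\sqrt\mu$ with Ref.\,\cite{emp}, where the period of an isolated black hole was used. Since $h$ increases with $L$, $P>0$ and $\beta_e\propto s$, all three extremizations are maxima. So the neutral instanton is the highest point of its ridge, and it does not measure a barrier.

\section{From uncorrelated to correlated black holes}

The enhancement factor of the cold instanton is $\exp(S_1+S_2)$, with $S_1+S_2=aI_{\rm cold}/(2-a)$. At low temperature $a=O(Q/\beta)$ and $x^2\to x_0^2=1-\sqrt K$. The energy $KM$ exceeds its limit
\begin{equation}
E_0=2Q\sqrt{\frac{1-x_0}{1+x_0}}
\end{equation}
by a term of order $a^2$. Therefore
\begin{equation}\label{low}
I_{\rm cold}=\beta E_0-\frac{2\pi Q^2}{\sqrt K}+O(Q^3/\beta)\,,\qquad
\frac{S_1+S_2}{S_C}\to2\sqrt{1-4\mu}\,.
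\end{equation}
This extends the factor of two of Ref.\,\cite{emp} to any tension, with the same charges in both processes. Moreover, $dI_{\rm cold}/d\beta=KM>E_0$, so the limit is approached from below. For all $\beta>\beta_*$,
\begin{equation}\label{upper}
I_{\rm cold}<\beta E_0-\frac{2\pi Q^2}{\sqrt K}<2\beta Q\,.
\end{equation}

Now go to the other end of the curve of minima, where $\beta\to\infty$ on the unequal branch with $b>0$. By (\ref{asym}), $\eta=1-a$ tends to zero. Since $D=1-y-2x\eta$, the first equation in (\ref{asym}) gives $1-y\simeq\eta/2\mu$ and $D\simeq K\eta/2\mu$. In particular $1-x=O(\eta)$. Using $(1+x)(1+a)=2(1+y)-(1-x)\eta$, we obtain from (\ref{asymb}) and (\ref{asym})
\begin{equation}
\beta=8\pi M\,[1+O(\eta^2)]\,,\qquad M^2\eta\to\frac{Kq^2}{4\mu}\,,\qquad a-b\simeq\frac{2\mu\eta}{K}\,.
\end{equation}
This confirms that $s_+\simeq\beta/8\pi$. By (\ref{onshell}), $I=\beta KM(1+\eta)/2$ and $S_2=\beta KM(a-b)/4$, so
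\begin{equation}\label{limit}
I_{\rm unequal}-\frac{K\beta^2}{16\pi}\;\to\;\frac{\pi Q^2}{\mu}=I_C\,,\qquad
S_2\;\to\;\frac{\pi Q^2}{K}=S_C\,.
\end{equation}
The subtracted term is the action of one Schwarzschild black hole on the unbroken string. What remains is the $C$-metric result (\ref{cmet}), for every $\mu$. Since (\ref{cmet}) comes from an independent calculation, this also checks the formulas of the previous section.

The reason can be read from the rods. In units of the gap, the small horizon stays finite, $2\sigma_2/L\to4\mu^2/K$, while the large one becomes semi-infinite. It turns into an acceleration horizon, as in the known vacuum limit \cite{wang}.

The uncorrelated and correlated processes are thus the two ends of one connected family of instantons. At one end there are two equal horizons, and each contributes its entropy. Along the family one horizon outgrows the other and finally becomes part of the reference background. Only one factor $\exp S_{\rm bh}$ is then left.

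\section{Rates for grand unified strings}

The string could merely get thinner, leaving a tension $\mu_{\rm in}$ in the gap. This replaces $K/h$ in (\ref{red}) by $K/[(1-4\mu_{\rm in})h]$. Along any branch of instantons we then have $\partial I/\partial\mu_{\rm in}=\beta KL/(1-4\mu_{\rm in})>0$. The preference for complete breaking, found for small $\mu$ in Ref.\,\cite{emp}, therefore holds at any tension and charge.

To compare the exponents we use (\ref{upper}), which gives
\begin{equation}
\frac{I_{\rm cold}}{I_{\rm neutral}}<\frac{16\pi Q}{\beta(1-2\sqrt\mu)}\,,\qquad
\frac{I_{\rm cold}}{I_C}<\frac{2\mu\beta}{\pi Q}\,.
\end{equation}
For light strings both ratios are small throughout $Q\ll\beta\ll Q/\mu$. At the temperature where $I_{\rm neutral}=I_C$, both are below $\sqrt{32\mu/(1-2\sqrt\mu)}$. Take $\mu=10^{-6}$ and $Q=10^3$, about the smallest black hole for which the string is thin. Then at $\beta\simeq9\times10^6$ the exponent drops from $3\times10^{12}$ to $2\times10^{10}$.

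These results concern the classical action of static, axisymmetric configurations with two horizons. We have not computed a prefactor, and we have not treated more horizons or less symmetry. At low enough temperature one expects $\tau$-dependent instantons to take over, as in the thermal Schwinger effect \cite{grx}. A Newtonian estimate, which is not part of our proof, gives a growth rate $(2\mu)^{3/4}/Q$ for the unstable separation. It suggests that $\tau$-dependent negative modes appear only for $\beta>2\pi Q/(2\mu)^{3/4}$. In the example this is about $10^8$, well above the value used.

Finally, $I_{\rm cold}$ increases with $\beta$, so it is never below its value at $\beta_*$. For small $\mu$ that value is close to $18\pi Q^2$, or $6\times10^7$ in the example. Thermal breaking of a thin grand unified string through these charged instantons is therefore negligible for cosmology at every temperature at which they exist.

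\end{document}
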